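\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Qss}{Q_{\mathrm{ss}}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The quantum capacity with symmetric side channels\\ has Gaussian optimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quantum capacity with symmetric side channels of the thermal attenuator, the thermal amplifier and the additive-noise channel at every noise level, and prove that it is asymptotically achieved by Gaussian states.
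The capacity is the supremum of an explicit integral over pairs of operator monotone functions.
It is an upper bound to the unassisted quantum capacity, and no bound from a degradable extension is smaller.
We prove that it is positive exactly when the channel is not antidegradable, and that at distance $\epsilon$ from this threshold it equals $\exp(-(c+o(1))/\sqrt{\epsilon})$ with an explicit $c$.
The unassisted quantum and private capacities therefore vanish faster than any power of $\epsilon$.
The key idea is a de Bruijn identity that holds in the presence of an arbitrary quantum memory, along paths of Gaussian channels that need not be degraded versions of each other.
\end{abstract}

\section{Introduction}
The thermal attenuator, the thermal amplifier and the additive-noise channel are the basic models of optical and microwave communication.
Their capacities are suprema of entropic functionals over all the states of arbitrarily many modes.
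The main way to evaluate such a supremum is to prove that Gaussian states are optimal.

This is now known for many functionals.
Coherent states minimize the output entropy of the channels above \cite{GHG}, and for one mode thermal states do so when the input entropy is fixed \cite{DTG}.
De Palma \cite{Wehrl} carried the latter result over to the Wehrl entropy by treating the heterodyne measurement as an amplifier with infinite gain, and later allowed for a quantum memory \cite{WehrlMem}.
More recently, the entropy photon-number inequality has been proven \cite{EPnI} (see also \cite{BM}), and the classical capacity and the entanglement cost of all Gaussian channels have been determined \cite{ALG,GA}.

The quantum capacity $Q$ is harder.
It is governed by the difference between the entropies of two outputs, those of the receiver and of the environment, and thermal noise destroys the degradability that makes this difference tractable.
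The capacity is known for the quantum-limited channels \cite{WPG}, and it vanishes for the antidegradable ones \cite{CGH}.
In between, thermal inputs give the Holevo--Werner lower bound \cite{HW}, which non-Gaussian inputs can beat \cite{Mele}.
Upper bounds come from two-way capacities \cite{PLOB}, from data processing \cite{RMG,SWAT,NAJ} and from degradable extensions \cite{FKG}; see also the recent work \cite{Lin}.
The data-processing bounds vanish linearly at the threshold of antidegradability, and we know of no earlier bound that vanishes faster than every power.

Smith, Smolin and Winter \cite{SSW} introduced the quantum capacity $\Qss$ with symmetric side channels, where the sender may use for free any channel that treats the receiver and the environment alike.
It is additive, it is at least $Q$, and it is at most the capacity of any degradable extension of the channel \cite{SSW,SS}.
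However, its formula involves auxiliary systems of unbounded dimension, and to our knowledge it has not been evaluated for any Gaussian channel that is neither degradable nor antidegradable.

Do Gaussian states become optimal when the side channel is allowed?
We prove that they do (Theorem~\ref{thm:opt}), and we determine $\Qss$ for the three families of channels (Theorem~\ref{thm:cap}).
This gives a closed-form upper bound to $Q$ that vanishes as $\epsilon^{3/2}$ at distance $\epsilon$ from the threshold.
We then prove that $\Qss$ itself has an essential singularity there, and we find its exact exponent (Theorem~\ref{thm:thr}).
We do not determine the unassisted capacity.

The key idea is to describe a Gaussian channel by a noise \emph{function} of an auxiliary parameter $t$.
The conditional output entropy of an arbitrary state, suitably normalized, depends on the channel only through this function, and its derivative is the same as for a suitable Gaussian state (Theorem~\ref{thm:dB}).
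This extends the quantum de Bruijn identities of \cite{KS,DT}, and its proof is a quantum version of the two-sided estimates behind Costa's inequality \cite{Costa}.
The parameter $t$ labels the extremal monotone metrics of Petz \cite{Petz}.
We apply the identity along a path suggested by the doubling argument of Geng and Nair \cite{GN}.

Sections~\ref{sec:sys}, \ref{sec:chan} and \ref{sec:ss} introduce Gaussian systems, Gaussian channels and the capacity.
Section~\ref{sec:main} states the results, Sections~\ref{sec:dB}--\ref{sec:thr} prove them, and Section~\ref{sec:concl} concludes.
Appendix~\ref{app:max} proves a maximum entropy principle with quantum memory, and Appendix~\ref{app:aux} collects the facts we need on operator monotone functions.

\section{Gaussian quantum systems}\label{sec:sys}
We work with finitely many bosonic modes, $[\hat a_i,\hat a_j^\dag]=\delta_{ij}$.
For each mode we select one of its two ladder operators, and we call \emph{linear} the complex linear combinations of the selected operators.
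A \emph{frame} is a vector $O=(O_1,\ldots,O_m)$ of linear operators whose commutation matrix $\Sigma_{jk}=[O_k^\dag,O_j]$ is invertible.
Diagonalizing $\Sigma$ shows that $O$ generates an $m$-mode subsystem, which we also call $O$.
If a frame $O'$ lies in the span of $O$, its orthogonal complement for the commutator form is spanned by a frame $W$, and $O=O'W$ as systems.

Throughout the paper
\begin{equation}
-\tfrac12<t<\tfrac12\;,\qquad v=\tfrac12+t\;,\qquad u=\tfrac12-t\;,
\end{equation}
and integrals in $\mathrm{d}t$ without limits are over this interval.
A state with expectation $\langle\cdot\rangle$ defines the inner products
\begin{equation}\label{eq:ip}
\langle Z_1,Z_2\rangle_t=v\,\langle Z_1^\dag Z_2\rangle+u\,\langle Z_2Z_1^\dag\rangle\;.
\end{equation}
The \emph{Gram matrix} of a vector $O$ has entries $\Gamma_{jk}(t)=\langle O_k,O_j\rangle_t$, so that of $AO$ is $A\Gamma A^\dag$.
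The Gram matrix \emph{modulo} a subspace is that of the components orthogonal to the subspace.

In a thermal state with $\bar n$ photons, $\hat a^\dag$ and $\hat a$ have Gram matrices $\bar n+v$ and $\bar n+u$, and the entropy is
\begin{equation}
g(\bar n)=(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n=1+\int\ln(\bar n+v)\dd t\;.
\end{equation}
We call a centered Gaussian state \emph{phase-invariant} if $\langle O_jO_k\rangle=0$ for all $j,k$.
Diagonalizing $\Gamma(0)$ and $\Sigma$ simultaneously, we find for such a state
\begin{equation}\label{eq:SG}
S(O)=\gamma(O)+\int\ln\det\Gamma(t)\dd t\;,\qquad\gamma(O):=m-\ln|\det\Sigma|\;.
\end{equation}
Related integral representations appear in \cite{MW}.
The conditional entropy given a second frame is obtained by replacing $\Gamma$ with a Schur complement, that is, with the Gram matrix modulo the span of the second frame.

A \emph{memory} is any quantum system with a separable Hilbert space.
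If $O$ has finite average energy and $E$ is a memory, we put $S(O|E)=S(O)-I(O:E)$.
This quantity is finite and additive, obeys the chain rule, decreases when $E$ is enlarged, and satisfies $S(O|E)=-S(O|E')$ if the state of $OEE'$ is pure \cite{Kuz,Shi}.
We write $I(R:O|F)=S(O|F)-S(O|FR)$.

\section{Gaussian channels and their noise functions}\label{sec:chan}
Let $X=\hat a^\dag$ be the input mode.
By a \emph{Gaussian channel} we mean the channel from $X$ to a frame
\begin{equation}\label{eq:chan}
O=c\,X+N\;,\qquad N=P_+\hat e^\dag+P_-\hat f\;,
\end{equation}
where $c\in\mathbb{C}^m\setminus\{0\}$, $P_\pm$ are matrices, and $\hat e$, $\hat f$ are vectors of ancillary modes in the vacuum.
From now on $\Gamma(t)=v\,\Gamma_++u\,\Gamma_-$, with $\Gamma_\pm=P_\pm P_\pm^\dag$, is the Gram matrix of the noise $N$.
We assume $\Gamma(t)>0$ for $|t|<1/2$.
The channel depends only on $c$ and $\Gamma$, and we call it \emph{regular} if $\Gamma_\pm>0$.

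\begin{definition}[Noise function]
The noise function of the channel \eqref{eq:chan} is
\begin{equation}
Y(t)=\frac{1}{c^\dag\,\Gamma(t)^{-1}c}=\min\left\{\xi^\dag\Gamma(t)\,\xi:\xi^\dag c=1\right\}\;.
\end{equation}
\end{definition}

\begin{definition}[The class $\cK$]
$\cK$ is the set of the functions $k(t)=u\,\varphi(v/u)$ with $\varphi:(0,\infty)\to[0,\infty)$ operator monotone.
By L\"owner's theorem \cite{KA}, its nonzero elements are exactly the functions with
\begin{equation}\label{eq:low}
\frac{1}{k(t)}=\int_{[0,1]}\frac{\mathrm{d}\sigma(y)}{y\,v+(1-y)\,u}
\end{equation}
for a finite nonzero positive measure $\sigma$.
$\cK_0$ is the subset for which $\sigma$ is supported on finitely many points of $(0,1)$.
\end{definition}
The class $\cK$ is a convex cone, closed under pointwise limits.
Every noise function is in $\cK$, and that of a regular channel is in $\cK_0$ (Lemma~\ref{lem:K}).

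The channels of main interest are
\begin{equation}\label{eq:thermal}
\Phi_{\tau,\mu}:\quad B=\sqrt{\tau}\,\hat a^\dag+\sqrt{\alpha}\,\hat e^\dag+\sqrt{\beta}\,\hat f\;,\qquad\alpha=\mu+\frac{1-\tau}{2}\;,\quad\beta=\mu-\frac{1-\tau}{2}\;,
\end{equation}
with gain $\tau>0$ and added noise $\mu\ge|1-\tau|/2$, $\mu>0$.
For $\tau\neq1$ this is the attenuator or amplifier whose environment has $\bar n$ photons, where $\mu=|1-\tau|(\bar n+1/2)$.
For $\tau=1$ it is the additive-noise channel.
It is antidegradable if and only if $\mu\ge\tau/2$ \cite{CGH}.

The output $C$ of the complementary channel is the complement of $B$ in the span of $\hat a^\dag,\hat e^\dag,\hat f$.
The operator $\hat a^\dag+\xi_1\hat e^\dag+\xi_2\hat f$ belongs to it when $\sqrt\tau+\sqrt\alpha\,\xi_1-\sqrt\beta\,\xi_2=0$.
Minimizing $v|\xi_1|^2+u|\xi_2|^2$ under this constraint gives the second of the noise functions
\begin{equation}\label{eq:YBC}
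Y_B(t)=\frac{\mu+(1-\tau)\,t}{\tau}\;,\qquad Y_C(t)=\frac{uv}{Y_B(-t)}\;.
\end{equation}
The quantum-limited amplifier has $Y_B=(1-1/\tau)\,u$.
Its limit $u$ is the noise function of the heterodyne measurement, whose outcome has a vanishing commutation matrix.
As in \cite{Wehrl}, we will reach such degenerate cases by a limit.

A \emph{degradation} of $O$ is a Gaussian channel $O'=AO+N'$, where $A$ is a matrix and $N'$ is built as in \eqref{eq:chan} from new ancillas.
It satisfies $Y'\ge Y$.
The converse follows from a theorem of interpolation theory.

\medskip\noindent
\textbf{Theorem} (Ameur \cite{Ameur}, finite-dimensional case)\textbf{.}
\emph{Let $\|\cdot\|_0,\|\cdot\|_1$ be Hilbert norms on $\mathbb{C}^m$, and put $\mathsf K(s,c)=\min_{c_0+c_1=c}\left(\|c_0\|_0^2+s\|c_1\|_1^2\right)$.
Define $\mathsf K'$ in the same way from two Hilbert norms on $\mathbb{C}^{m'}$.
If $\mathsf K'(s,c')\le\mathsf K(s,c)$ for all $s>0$, there is a linear map $A$ with $Ac=c'$ that is a contraction both between the $0$-norms and between the $1$-norms.}

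\begin{lemma}\label{lem:order}
If $O$ and $O'$ are regular and $Y'\ge Y$, then $O'$ can be realized as a degradation of $O$.
Moreover, if $Y\in\cK_0$, then $\lambda Y$ is the noise function of a regular channel for all $\lambda>0$ with at most one exception.
Both statements also hold when the input is an annihilation operator.
\end{lemma}
\begin{proof}
For the norms defined by $\Gamma_+^{-1}$ and $\Gamma_-^{-1}$ we have $\mathsf K(v/u,c)=v/Y(t)$.
Ameur's theorem then gives $A$ with $Ac=c'$ and $A\Gamma_\pm A^\dag\le\Gamma'_\pm$.
We choose $N'$ with Gram matrix $\Gamma'-A\Gamma A^\dag$.

Next, write $1/Y=\sum_j1/(\alpha_jv+\beta_ju)$ with distinct ratios $\alpha_j/\beta_j$.
The operators $O_j=X+\sqrt{\lambda\alpha_j}\,\hat e_j^\dag+\sqrt{\lambda\beta_j}\,\hat f_j$ have noise function $\lambda Y$.
Their commutation matrix is $\lambda\operatorname{diag}(\alpha_j-\beta_j)\pm J$, where $J$ is the matrix of all ones and the sign depends on the input.
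At most one difference $\alpha_j-\beta_j$ vanishes, so this matrix is singular for at most one $\lambda>0$.
\end{proof}

\section{The quantum capacity with symmetric side channels}\label{sec:ss}
A symmetric side channel takes a state in the symmetric subspace of two systems $F$ and $F'$, and gives $F$ to the receiver and $F'$ to the environment.
For finite-dimensional channels, the quantum capacity assisted by such channels of arbitrary dimension is \cite{SSW}
\begin{equation}\label{eq:Qss}
\Qss=\frac12\sup_{\hat\rho_{XFR}}\left[I(R:B|F)-I(R:C|F)\right]\;.
\end{equation}
For $\Phi_{\tau,\mu}$ we define $\Qss$ by \eqref{eq:Qss}, with arbitrary memories $F$, $R$ and with finite but unrestricted energy on $X$.
We check in Section~\ref{sec:cap} that it keeps its operational meaning.
We denote by $Q$ and $P$ the unassisted quantum and private capacities, with no energy constraint.
All rates are in nats.

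\section{Main results}\label{sec:main}
We first state the identity on which everything else rests.
For a Gaussian channel put $s(O)=\gamma(O)+\int\ln(\det\Gamma/Y)\dd t$.
For any $k\in\cK$ we then have
\begin{equation}\label{eq:sk}
s_k(O):=\gamma(O)+\int\ln\det\left(\Gamma+k\,cc^\dag\right)\dd t=s(O)+\int\ln(k+Y)\dd t\;.
\end{equation}
By \eqref{eq:SG}, $s_k(O)=S(O|E)$ for a phase-invariant Gaussian state in which $X$ has Gram matrix $k$ modulo the span of the frame $E$.
An arbitrary state behaves in the same way to first order.

\begin{theorem}[de Bruijn identity]\label{thm:dB}
Let $\hat\rho_{XFR}$ have finite energy on $X$.
For $E=F$ and for $E=FR$ there are maps $h_E:\cK_0\to\mathbb{R}$ and $k_E:\cK_0\to\cK$ with the following properties.
\begin{enumerate}
\item[(i)] $S(O|E)=s(O)+h_E(Y)$ for every regular channel $O$ with noise function $Y$.
\item[(ii)] $k_F(Y)\ge k_{FR}(Y')$ whenever $Y\ge Y'$.
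\item[(iii)] Let $Y_\theta\in\cK_0$, $0\le\theta\le1$, be continuously differentiable in the supremum norm.
Then $h_E(Y_\theta)$ is Lipschitz in $\theta$, and for almost every $\theta$
\begin{equation}\label{eq:dB}
\frac{\mathrm{d}}{\mathrm{d}\theta}h_E(Y_\theta)=\int\frac{\partial_\theta Y_\theta}{k_E(Y_\theta)+Y_\theta}\dd t\;.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:dB}.
\end{proof}

\begin{theorem}[Gaussian optimizers]\label{thm:opt}
Let $O_1$ and $O_2$ be Gaussian channels with noise functions $Y_1$ and $Y_2$, and put
\begin{equation}
\cG(k)=\int\ln\frac{k+Y_1}{k+Y_2}\dd t\;,\qquad\Delta=\sup\left\{\cG(k)-\cG(l):k,l\in\cK,\;k\ge l\right\}\;.
\end{equation}
For every $n$ and every state $\hat\rho_{X^nFR}$ with finite energy on the $n$ input modes,
\begin{equation}\label{eq:opt}
I(R:O_1^n|F)-I(R:O_2^n|F)\le n\,\Delta\;.
\end{equation}
Gaussian states in which $F$ and $R$ have finitely many modes come arbitrarily close to equality.
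\end{theorem}
\begin{proof}
See Section~\ref{sec:opt}.
\end{proof}

The main result of the paper is the following formula.
For $\mu<\tau/2$, which forces $\tau>1/2$, we measure the distance from the threshold by
\begin{equation}
x=\sqrt{\frac{\tau^2-4\mu^2}{2\tau-1}}\in(0,1]\;.
\end{equation}

\begin{theorem}[Capacity]\label{thm:cap}
For every channel $\Phi_{\tau,\mu}$,
\begin{equation}\label{eq:cap}
\Qss=\frac12\sup_{k,l\in\cK,\;k\ge l}\int\ln\frac{(k+Y_B)(l+Y_C)}{(k+Y_C)(l+Y_B)}\dd t\;,
\end{equation}
with $Y_B$ and $Y_C$ as in \eqref{eq:YBC}.
This rate is asymptotically achieved by Gaussian states, and $Q\le\Qss$, $P\le2\Qss$.
In particular, for $|1-\tau|/2<\mu<\tau/2$,
\begin{equation}\label{eq:closed}
Q\le\Qss\le\artanh x-(2\bar n+1)\artanh\frac{x}{2\bar n+1}\;,
\end{equation}
where for $\tau=1$ the right-hand side is $\artanh x-x$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:cap}.
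\end{proof}

\begin{remark}
The choice $l=0$, $k\to\infty$ in \eqref{eq:cap} gives the Holevo--Werner rate, which is $\ln(\tau/|1-\tau|)-g(\bar n)$ for $\tau\ne1$.
For the additive-noise channel with $\mu=0.45$, \eqref{eq:closed} gives $Q<0.032$, whereas the data-processing bound $\ln((1-\mu)/\mu)$ is about $0.20$.
\end{remark}

\begin{theorem}[Threshold law]\label{thm:thr}
$\Qss>0$ if and only if $\mu<\tau/2$.
There is a universal constant $C_0$, and for each $\tau>1/2$ a constant $c_\tau>0$, such that for all sufficiently small $x$
\begin{equation}\label{eq:thr}
c_\tau\,x^4\,e^{-\frac{\pi^2}{2x}}\le\Qss\le C_0\,x^{-3}\,e^{-\frac{\pi^2}{2x}}\;.
\end{equation}
Hence, at fixed $\tau$ and for $\epsilon=\tau/2-\mu\downarrow0$, the capacities $Q$ and $P$ are at most
\begin{equation}
\exp\left(-\frac{\pi^2}{4}\sqrt{\frac{2\tau-1}{\tau\,\epsilon}}+O\left(\ln\frac1\epsilon\right)\right)\;.
\end{equation}
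\end{theorem}
\begin{proof}
See Section~\ref{sec:thr}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dB}}\label{sec:dB}
Consider the joint state of the input, the memories and all the ancillas.
Let $\mathcal H$ be the Hilbert space obtained by completing the bounded operators in the inner product \eqref{eq:ip}.
The norms for different $t$ are equivalent, so $\mathcal H$ does not depend on $t$.
It contains the linear operators, because the energy is finite.
For a subsystem $Z$, let $\cA(Z)\subset\mathcal H$ be the closure of the bounded operators on $Z$.

A linear operator $L$ defines the continuous functional
\begin{equation}
D_L(\ell)=\langle L^\dag\ell\rangle-\langle\ell L^\dag\rangle\;,\qquad\ell\in\mathcal H\;.
\end{equation}
It vanishes on $\cA(Z)$ if $L$ belongs to a subsystem disjoint from $Z$.
For a frame $O$ and a system $E$ disjoint from it, we define
\begin{equation}
\cN(O|E)=\left\{\ell\in\cA(OE):D_{O_j}(\ell)=0\text{ for all }j\right\}\;.
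\end{equation}
Since $D_{O_j}(O_k)=\Sigma_{kj}$ and $\Sigma$ is invertible,
\begin{equation}\label{eq:split}
\cA(OE)=\cN(O|E)+\spn O\;.
\end{equation}
Let $K(O|E)$ and $T(O|E)$ be the Gram matrices of $O$ modulo $\cA(E)$ and modulo $\cN(O|E)$, respectively.
They are the analogues of the minimum mean square error and of the inverse Fisher information.

\begin{lemma}[Maximum entropy and Stam inequalities]\label{lem:max}
For any state of $OE$ with finite energy on $O$,
\begin{equation}\label{eq:max}
\gamma(O)+\int\ln\det T(O|E)\dd t\le S(O|E)\le\gamma(O)+\int\ln\det K(O|E)\dd t\;.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:max}.
\end{proof}

For a Gaussian channel $O$ and a memory $E$ of the input state we put
\begin{equation}
h(O|E)=S(O|E)-s(O)\;,\qquad k(O|E)=\inf_{\ell\in\cN(O|E)}\|X-\ell\|_t^2\;.
\end{equation}
By Lemma~\ref{lem:K}, $k(O|E)\in\cK$.

\begin{lemma}\label{lem:stein}
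Let $O$ be a Gaussian channel, and let $N'$ be any vector of linear operators of the ancillas, with Gram matrix $\Gamma'$.
The Gram matrix of $c'X+N'$ modulo $\cN(O|E)$ is $\Gamma'+k(O|E)\,c'c'^\dag$.
\end{lemma}
\begin{proof}
The ancillas are in the vacuum, so for each of them
\begin{equation}
\langle\hat e^\dag,\ell\rangle_t=v\,D_{\hat e^\dag}(\ell)\;,\qquad\langle\hat f,\ell\rangle_t=-u\,D_{\hat f}(\ell)\;.
\end{equation}
Any linear operator $L$ of the input and the ancillas is the sum of an element of $\spn O$ and an element of the complementary frame.
Hence $D_L$ vanishes on $\cN(O|E)$.
It follows that $N'$ is orthogonal to $\cN(O|E)$, and it is also orthogonal to $X$.
\end{proof}
In particular, $T(O|E)=\Gamma+k(O|E)\,cc^\dag$, so $k(O|E)$ does not depend on the dilation of the channel.

\begin{lemma}\label{lem:costa}
Let $O'$ be a degradation of $O$, and put $k=k(O|E)$, $k'=k(O'|E)$.
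Then $k\le k'$, and
\begin{equation}\label{eq:costa}
\int\ln\frac{k'+Y'}{k'+Y}\dd t\le h(O'|E)-h(O|E)\le\int\ln\frac{k+Y'}{k+Y}\dd t\;.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde O$ be the frame formed by $O$ and the new ancillas, and write $\tilde O=O'W$.
The new ancillas are pure and independent of the rest, so
\begin{equation}\label{eq:chain}
S(O|E)-S(O'|E)=S(W|O'E)\;.
\end{equation}
The partial expectation over the new ancillas is an orthogonal projection of $\mathcal H$.
It fixes $X$ and maps $\cN(\tilde O|E)$ onto its subspace $\cN(O|E)$.
Therefore $k(\tilde O|E)=k$.
Since $\cN(O'|E)\subset\cN(\tilde O|E)$, we get $k\le k'$.

Let $\tilde c$ and $\tilde\Gamma$ be the gain and the noise matrix of $\tilde O$ in the basis $(O',W)$.
For $l\in\cK$, let $\Theta_l$ be the Schur complement of the $O'$ block in $\tilde\Gamma+l\,\tilde c\tilde c^\dag$.
The quantity $s_l$ does not depend on the basis of the frame, and vacuum modes contribute zero to it.
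Thus
\begin{equation}\label{eq:schur}
\gamma(W)+\int\ln\det\Theta_l\dd t=s_l(O)-s_l(O')=s(O)-s(O')-\int\ln\frac{l+Y'}{l+Y}\dd t\;.
\end{equation}
As in \eqref{eq:split}, we have
\begin{equation}
\cN(W|O'E)=\cN(\tilde O|E)+\spn O'\;,\qquad\cA(O'E)=\cN(O'|E)+\spn O'\;.
\end{equation}
Lemma~\ref{lem:stein}, applied to the channels $\tilde O$ and $O'$, now gives $T(W|O'E)=\Theta_k$ and $K(W|O'E)=\Theta_{k'}$.
We apply Lemma~\ref{lem:max} to \eqref{eq:chain} and use \eqref{eq:schur} with $l=k$ and with $l=k'$.
\end{proof}

By Lemmas~\ref{lem:order} and \ref{lem:costa}, for regular channels $h(O|E)$ and $k(O|E)$ depend only on the noise function, and are increasing in it.
Given $Y\in\cK_0$, let $O_\lambda$ be a regular channel with noise function $\lambda Y$, and define
\begin{equation}
h_E(Y)=\lim_{\lambda\downarrow1}h(O_\lambda|E)\;,\qquad k_E(Y)=\lim_{\lambda\downarrow1}k(O_\lambda|E)\;.
\end{equation}
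The limits are monotone.
The first is finite, because by \eqref{eq:costa} multiplying the noise function by $\lambda>1$ increases $h$ by at most $\ln\lambda$.
The same bound proves (i).
Property (ii) follows from monotonicity and from $\cN(O|F)\subset\cN(O|FR)$.
Taking limits, we see that \eqref{eq:costa} holds for $h_E$ and $k_E$ whenever $Y\le Y'$ in $\cK_0$.
By construction, $k_E(\lambda Y)\downarrow k_E(Y)$ pointwise as $\lambda\downarrow1$.

It remains to prove (iii).
The functions $Y_\theta$ are uniformly bounded below.
There is then a constant $b$ such that, for all $\theta$ and $\theta'$, the function $Y^+=(1+b|\theta'-\theta|)\,Y_\theta$ is at least $Y_{\theta'}$.
By \eqref{eq:costa}, both $h_E(Y^+)-h_E(Y_\theta)$ and $h_E(Y^+)-h_E(Y_{\the'})$ are $O(|\theta'-\theta|)$, so $h_E(Y_\theta)$ is Lipschitz.
We use the upper bound of \eqref{eq:costa} for the first difference and the lower bound for the second, together with $1-1/y\le\ln y\le y-1$:
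\begin{align}
h_E(Y_{\theta'})-h_E(Y_\theta)&\le\int\frac{Y^+-Y_\theta}{k_E(Y_\theta)+Y_\theta}\dd t-\int\frac{Y^+-Y_{\theta'}}{k_E(Y^+)+Y^+}\dd t\nonumber\\
&=\int\frac{Y_{\theta'}-Y_\theta}{k_E(Y_\theta)+Y_\theta}\dd t+o(|\theta'-\theta|)\;.
\end{align}
The last step holds at fixed $\theta$ by dominated convergence.
Since $\theta'$ may approach $\theta$ from either side, \eqref{eq:dB} holds at every interior point of differentiability.

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}
The integrand of $\cG$ is bounded by the integrable function $|\ln(Y_1/Y_2)|$.
Hence $\Delta$ is finite, and $\cG$ is continuous under pointwise convergence.
By Lemma~\ref{lem:approx}, the supremum defining $\Delta$ can be restricted to $\cK_0$.

\paragraph{Reduction to one mode and to regular channels.}
Let $G_j$ consist of the outputs of the first channel on the modes before $j$ and of the second channel on the modes after $j$.
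The chain rule gives the telescopic identity
\begin{equation}
S(O_1^n|E)-S(O_2^n|E)=\sum_{j=1}^n\left[S(O_{1,j}|EG_j)-S(O_{2,j}|EG_j)\right]\;.
\end{equation}
Taking $E=F$ and $E=FR$, we see as in \cite{SSW} that it suffices to prove \eqref{eq:opt} for $n=1$.

Replacing $\Gamma_i$ by $\Gamma_i+\eta\,\mathbb{I}$ with $\eta>0$ is a degradation that makes $O_i$ regular, with noise function $Y_i^\eta\downarrow Y_i$.
By Lemma~\ref{lem:costa}, each $h(O_i|E)$ changes by at most $\int\ln(Y_i^\eta/Y_i)\dd t$, which tends to zero with $\eta$.
The same quantities bound the change of $\cG(k)$, uniformly in $k$.
We can therefore assume that both channels are regular.
Then $r^{-1}\le Y_1/Y_2\le r$ for some $r\ge1$, and the left-hand side of \eqref{eq:opt} is
\begin{equation}\label{eq:I}
I=\left[h_F(Y_1)-h_F(Y_2)\right]-\left[h_{FR}(Y_1)-h_{FR}(Y_2)\right]\;.
\end{equation}

\paragraph{The upper bound.}
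For $0\le\theta\le1$ we define the mean $M_\theta(p,q;w)$ by
\begin{equation}\label{eq:M}
\frac{1}{M_\theta(p,q;w)+w}=\frac{1-\theta}{p+w}+\frac{\theta}{q+w}\;.
\end{equation}
It lies between $p$ and $q$.
By Lemma~\ref{lem:M}, it is increasing in each of its three arguments and preserves $\cK$ and $\cK_0$.

Fix $0<\varepsilon<1$, and choose $k\ge l$ in $\cK_0$ with $\cG(k)-\cG(l)\ge\Delta-\varepsilon$.
We join $Y_2$ to $Y_1$ by two different paths, one for each bracket in \eqref{eq:I}:
\begin{equation}
Y_\theta=M_\theta(Y_2,Y_1;k)\;\ge\;Z_\theta=M_\theta(Y_2,Y_1;l)\;.
\end{equation}
Here $Y_\theta$ denotes the path, while $Y_1$ and $Y_2$ remain the noise functions of the two channels.
For $0\le s\le1$ we then put
\begin{equation}
k_{\theta,s}=M_s\left(k,\,k_F(Y_\theta);\,Y_\theta\right)\;,\qquad l_{\theta,s}=M_s\left(l,\,k_{FR}(Z_\theta);\,Z_\theta\right)\;.
\end{equation}
By Theorem~\ref{thm:dB}(ii), each argument of the first mean is at least the corresponding argument of the second.
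Hence $k_{\theta,s}\ge l_{\theta,s}$, and
\begin{equation}\label{eq:near}
\phi_\theta(s):=\cG(k_{\theta,s})-\cG(l_{\theta,s})\le\Delta\le\phi_\theta(0)+\varepsilon\;.
\end{equation}

Differentiating \eqref{eq:M} gives
\begin{align}
\partial_\theta Y_\theta&=-(k+Y_\theta)^2\left(\frac{1}{k+Y_1}-\frac{1}{k+Y_2}\right)\;,\\
\partial_sk_{\theta,s}\big|_{s=0}&=(k+Y_\theta)^2\left(\frac{1}{k+Y_\theta}-\frac{1}{k_F(Y_\theta)+Y_\theta}\right)\;.
\end{align}
Together with \eqref{eq:dB}, these identities show that for almost every $\theta$
\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}\theta}\left[h_F(Y_\theta)-\int\ln(k+Y_\theta)\dd t\right]=\frac{\partial}{\partial s}\cG(k_{\theta,s})\Big|_{s=0}\;.
\end{equation}
The same holds with $h_{FR}$, $Z_\theta$ and $l$.
Integrating over $\theta$ and subtracting, we obtain
\begin{equation}\label{eq:key}
I=\cG(k)-\cG(l)+\int_0^1\phi_\theta'(0)\dd\theta\;.
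\end{equation}

We now bound the second derivative of $\phi_\theta$ independently of $k$ and $l$.
The function $1/(k_{\theta,s}+Y_\theta)$ is affine in $s$, and hence so is
\begin{equation}
a_i(s)=\frac{k_{\theta,s}+Y_i}{k_{\theta,s}+Y_\theta}=1+\frac{Y_i-Y_\theta}{k_{\theta,s}+Y_\theta}\;,\qquad i=1,2\;.
\end{equation}
Since $r^{-1}\le a_i\le r$ on $[0,1]$, we have $-r^4\le(\ln a_i)''\le0$.
Now $\cG(k_{\theta,s})=\int\ln(a_1/a_2)\dd t$, and the same argument applies to $l_{\theta,s}$.
Thus $|\phi_\theta''|\le2r^4$.
Taylor's formula and \eqref{eq:near} at $s=\sqrt\varepsilon$ give $\phi_\theta'(0)\le(1+r^4)\sqrt\varepsilon$.
By \eqref{eq:key}, $I\le\Delta+(1+r^4)\sqrt\varepsilon$, and we let $\varepsilon\to0$.

\paragraph{Gaussian states approach equality.}
Here the channels $O_i$ need not be regular.
Let $k\ge l$ be in $\cK_0$.
Put $X=\hat a^\dag$ and a second mode $\hat b$ in a two-mode squeezed vacuum with $\bar m$ photons per mode.
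Their Gram matrix has diagonal entries $\bar m+v$ and $\bar m+u$, and off-diagonal entries $\sqrt{\bar m(\bar m+1)}$.

After multiplying $k$ and $l$ by a common factor arbitrarily close to $1$, Lemma~\ref{lem:order} provides a channel $G$ with input $\hat b$ and noise function $l$, and a degradation $F$ of $G$ with noise function $k$.
Let $R$ be the complement of $F$ in the frame formed by $G$ and the new ancillas.
The resulting state is Gaussian, and conditioning on $FR$ is the same as conditioning on $G$.

The Gram matrix of $X$ modulo $\spn G$ is
\begin{equation}
l_{\bar m}=\bar m+v-\frac{\bar m(\bar m+1)}{\bar m+u+l}=\frac{uv+(\bar m+v)\,l}{\bar m+u+l}\;,
\end{equation}
which tends to $l$ as $\bar m\to\infty$.
Likewise, the Gram matrix $k_{\bar m}$ modulo $\spn F$ tends to $k$.
By \eqref{eq:SG} and \eqref{eq:sk}, the left-hand side of \eqref{eq:opt} with $n=1$ equals $\cG(k_{\bar m})-\cG(l_{\bar m})$, which tends to $\cG(k)-\cG(l)$.
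Tensor powers of these states settle the case of general $n$.

\section{Proof of Theorem~\ref{thm:cap}}\label{sec:cap}
Formula \eqref{eq:cap} is Theorem~\ref{thm:opt} with $O_1=B$ and $O_2=C$.

A code with a fixed block length can be approximated in trace norm by one with finite energy, so it suffices to consider such codes.
Let $R$ be the finite-dimensional reference system.
If a symmetric side channel is used, the coherent information of the code is
\begin{equation}
\tfrac12\left[I(R:B^nF)-I(R:C^nF')\right]=\tfrac12\left[I(R:B^n|F)-I(R:C^n|F)\right]\le n\,\Qss\;,
\end{equation}
by the symmetry between $F$ and $F'$ and by \eqref{eq:opt}.
The standard converse \cite{Dev} then bounds the assisted capacity, and hence $Q$, by $\Qss$.
For a private code we take $R$ to be the classical message and $F$ trivial.
Then \eqref{eq:opt} reads $I(R:B^n)-I(R:C^n)\le2n\Qss$, which gives $P\le2\Qss$.

Conversely, purify one of the Gaussian states of Section~\ref{sec:opt} with a system $F'$, and truncate the purification in the Fock basis.
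The energy stays bounded, so all the entropies change arbitrarily little.
Following \cite{SSW}, superpose this state and its image under the exchange of $F$ and $F'$, with a flag attached to each of the two systems.
The result is an input for $\Phi_{\tau,\mu}$ and a symmetric side channel.
Its coherent information is $\frac12[I(R:B|F)-I(R:C|F)]$, and this rate is achievable \cite{Dev}.

It remains to prove \eqref{eq:closed}.
For $k\ge l\ge0$, the integrand of \eqref{eq:cap} lies between $0$ and $\ln(Y_C/Y_B)$.
From \eqref{eq:YBC},
\begin{equation}\label{eq:sign}
Y_B(-t)\left(Y_C(t)-Y_B(t)\right)=\frac{\tau^2/4-\mu^2-(2\tau-1)\,t^2}{\tau^2}\;.
\end{equation}
For $\mu<\tau/2$ this is positive exactly when $|t|<x/2$.
Therefore
\begin{equation}
\Qss\le\frac12\int_{-x/2}^{x/2}\ln\frac{Y_C}{Y_B}\dd t=\int_0^{x/2}\ln\frac{\tau^2\left(1/4-t^2\right)}{\mu^2-(1-\tau)^2t^2}\dd t\;.
\end{equation}
The last integrand vanishes at $t=x/2$, and an integration by parts gives \eqref{eq:closed}.

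\section{Proof of Theorem~\ref{thm:thr}}\label{sec:thr}
If $\mu\ge\tau/2$, then $Y_C\le Y_B$ everywhere by \eqref{eq:sign} and $\mu\ge|1-\tau|/2$, so $\Qss=0$.
The integrand of \eqref{eq:cap} decreases with $Y_B$ and increases with $Y_C$, so $\Qss$ is nonincreasing in $\mu$.
It is therefore enough to prove \eqref{eq:thr}.

We use the variable $z=\ln(v/u)$, for which
\begin{equation}
t=\tfrac12\tanh\tfrac z2\;,\qquad\mathrm{d}t=p(z)\dd z\;,\qquad p(z)=\frac{1}{4\cosh^2(z/2)}\;.
\end{equation}
The points $t=\pm x/2$ correspond to $z=\pm z_0$, where $z_0=2\artanh x$.
We have $1/z_0=1/(2x)+O(x)$, and we assume $z_0\le1$.

\paragraph{The upper bound.}
Let $\psi(z)$ be the integrand of \eqref{eq:cap}.
By \eqref{eq:sign}, $\psi(z_0)=0$, and $\psi(z)\le0$ for real $z$ with $|z|\ge z_0$.
By \eqref{eq:low}, for any nonzero $k\in\cK$ the function $k/u$ extends analytically to the strip $|\operatorname{Im}z|<\pi$, with argument between $0$ and $\operatorname{Im}z$.
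Hence $\psi$ is analytic in this strip, and $|\operatorname{Im}\psi|\le2\pi$ there.

Put $d=\pi-z_0$.
For $|\operatorname{Im}z|\le d$, the gradient estimate for bounded harmonic functions gives $|\psi'|\le C_1/z_0$, and so
\begin{equation}\label{eq:strip}
|\psi(z)|\le C_1\frac{|z-z_0|}{z_0}\;,\qquad|p(z)|\le C_1\frac{e^{-|\operatorname{Re}z|}}{z_0^2}\;,
\end{equation}
with a universal constant $C_1$.
We compare the integral of $\psi p$ with the trapezoidal rule at the odd multiples of $z_0$.
Poisson summation and a shift of the contour (see \cite{TW}) give
\begin{equation}
\int_{\mathbb{R}}\psi p\dd z-2z_0\sum_{j\in\mathbb{Z}}(\psi p)\left((2j+1)z_0\right)=2\operatorname{Re}\int_{\operatorname{Im}z=d}\frac{\psi p\;e^{i\pi z/z_0}}{1+e^{i\pi z/z_0}}\dd z\;.
\end{equation}
Every term of the sum is nonpositive.
On the line $\operatorname{Im}z=d$ we have $|e^{i\pi z/z_0}|=e^{\pi}e^{-\pi^2/z_0}<1/2$.
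By \eqref{eq:strip}, $\int\psi\dd t$ is at most a universal constant times $z_0^{-3}e^{-\pi^2/z_0}$, uniformly in $k$ and $l$.

\paragraph{The lower bound.}
We fix $\tau$, and from now on the constants may depend on it.
Let $z_1=z_0-Dz_0^2$, where $D$ is a constant chosen below and $z_0$ is small.
We take
\begin{equation}
l=\sqrt{uv}\;,\qquad k=l\left(1+\varepsilon\,\delta(z)\right)\;,\qquad\delta(z)=\left(\frac{\cos\frac{\pi z}{2z_1}}{1-z^2/z_1^2}\right)^2\;,\qquad\varepsilon=e^{-\pi^2/z_1}\;.
\end{equation}
The function $\delta$ is a classical extremal function for band-limited problems \cite{Logan}.
The identity
\begin{equation}
\frac{\cos(\pi s/2)}{1-s^2}=\frac\pi4\int_{-1}^1\cos\frac{\pi y}{2}\;e^{i\pi sy/2}\dd y
\end{equation}
shows that $|\delta(z)|\le e^{\pi|\operatorname{Im}z|/z_1}$.
Thus $0\le\delta\le1$ on the real line, and $|\varepsilon\delta|\le1$ on the closed strip.

The imaginary part of $k/u=e^{z/2}(1+\varepsilon\delta)$ vanishes for real $z$, is nonnegative for $\operatorname{Im}z=\pi$, and is $O(e^{\operatorname{Re}z/2})$.
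By the Phragm\'en--Lindel\"of principle it is nonnegative for $0<\operatorname{Im}z<\pi$.
L\"owner's theorem then gives $k\in\cK$.
Clearly $l\in\cK$ and $k\ge l$.

Taylor's formula in \eqref{eq:cap} gives $2\Qss\ge\varepsilon\int w\,\delta\dd t-\varepsilon^2$, where by \eqref{eq:sign}
\begin{equation}
w=\frac{l\,(Y_C-Y_B)}{(l+Y_B)(l+Y_C)}=\frac{(2\tau-1)\left(x^2/4-t^2\right)}{\tau^2\left(l+Y_B(t)\right)\left(l+Y_B(-t)\right)}\;.
\end{equation}
Near the threshold, $Y_B$ is uniformly bounded above and away from zero.
We can therefore write $w\dd t=(z_0^2-z^2)\,\omega(z)\dd z$ with $\omega$ even, smooth and positive.
Uniformly for small $z_0$, we have $\omega\ge c_1>0$ on $[-1,1]$ and $|\omega(z)-\omega(0)|\le C_2\min(z^2,1)$.
Since $\int_{\mathbb{R}}\cos^2(\pi s/2)/(1-s^2)\dd s=0$, the function $(z_1^2-z^2)\,\delta$ has zero integral.
Hence
\begin{equation}
\int w\,\delta\dd t=\left(z_0^2-z_1^2\right)\int_{\mathbb{R}}\delta\,\omega\dd z+\int_{\mathbb{R}}\left(z_1^2-z^2\right)\delta\,\left(\omega-\omega(0)\right)\dd z\;.
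\end{equation}
The first term is at least $c_2Dz_0^4$.
The second is at most $C_3z_0^4$ in absolute value, because $|(z_1^2-z^2)\,\delta|$ is at most a constant times $z_1^4/z^2$.
The constants $c_2>0$ and $C_3$ do not depend on $D$, once $z_0$ is small enough that $z_1\ge z_0/2$.
Choosing $D=(C_3+1)/c_2$, we get $2\Qss\ge\varepsilon z_0^4-\varepsilon^2$.
Finally, $1/z_0\le1/z_1\le1/z_0+2D$, and the lower bound in \eqref{eq:thr} follows.

\section{Conclusions}\label{sec:concl}
We have shown that Gaussian states optimize the difference between the conditional mutual informations of two phase-covariant Gaussian channels with one input mode, even when neither channel is a degradation of the other (Theorem~\ref{thm:opt}).
This determines the quantum capacity with symmetric side channels of the thermal attenuator, the thermal amplifier and the additive-noise channel (Theorem~\ref{thm:cap}).
It also shows that their quantum and private capacities are exponentially small in $1/\sqrt\epsilon$ at distance $\epsilon$ from antidegradability (Theorem~\ref{thm:thr}).

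The lower bound of Theorem~\ref{thm:thr} marks the limit of a whole method.
No degradable extension can improve our exponent, or prove that $Q$ vanishes for one of these channels that is not antidegradable.
Whether the unassisted capacity is positive all the way to the threshold remains open.
It would also be useful to extend Theorem~\ref{thm:cap} to inputs with constrained energy and to general multimode channels.

\appendix
\section{The maximum entropy principle with quantum memory}\label{app:max}
We prove Lemma~\ref{lem:max}.
The upper bound adapts the central limit argument of \cite{WGC} to a memory that is not a Gaussian system.

\paragraph{The upper bound.}
We can assume $\langle O\rangle=0$.
Let $G$ be a finite vector of bounded operators on $E$ with zero mean, and let $K_G$ be the Gram matrix of $O$ modulo $\spn G$.
Along a suitable increasing sequence of such vectors, $K_G\downarrow K(O|E)$ for every $t$.
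By monotone convergence it suffices to prove
\begin{equation}\label{eq:KG}
S(O|E)\le\gamma(O)+\int\ln\det K_G\dd t\;.
\end{equation}
We may also adjoin independent vacuum modes to $E$, replace $G_i$ by $G_i+\eta\,\hat a_i^\dag$, and let $\eta\downarrow0$ at the end.
We can thus assume that the matrix $\langle[G_k^\dag,G_j]\rangle$ is invertible.
There is then a phase-invariant Gaussian state $\hat\sigma$ of two frames, again called $O$ and $G$, with the same Gram matrix as $(O,G)$.
By \eqref{eq:SG}, the right-hand side of \eqref{eq:KG} is $S(O|G)_{\hat\sigma}$.

Take $n$ copies of the original state, with $n$ odd, and put
\begin{equation}
O^{(j)}=\frac{1}{\sqrt n}\sum_{q=1}^ne^{2\pi ijq/n}\,O[q]\;,\qquad G^{(j)}=\frac{1}{\sqrt n}\sum_{q=1}^ne^{2\pi ijq/n}\,G[q]\;,
\end{equation}
where $q$ labels the copy.
The frames $O^{(0)},\ldots,O^{(n-1)}$ are disjoint subsystems that generate the $n$ copies of $O$.
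Hence $nS(O|E)\le\sum_jS(O^{(j)}|E^n)$.
The term $j=0$ is bounded above uniformly in $n$, since the energy of $O^{(0)}$ is.
There are therefore indices $j=j_n\ne0$ with
\begin{equation}\label{eq:jn}
S(O|E)\le\liminf_{n\to\infty}\left[S(O^{(j)})-I(O^{(j)}:E^n)\right]\;.
\end{equation}
For these indices $\sum_qe^{4\pi ijq/n}=0$, so $(O^{(j)},G^{(j)})$ has the same second moments as $\hat\sigma$.
Gaussian states maximize the entropy for given second moments, so $S(O^{(j)})\le S(O)_{\hat\sigma}$.

Consider a finite product of exponentials $\exp i(\xi^\dag O^{(j)}+\mathrm{h.c.})$ and $\exp i(\zeta^\dag G^{(j)}+\mathrm{h.c.})$.
Its expectation is a product of $n$ factors, one for each copy.
The second moments are finite, so each factor has an expansion to second order in $n^{-1/2}$ with remainder $o(1/n)$, uniformly in the phase.
The expectation thus converges to that of the corresponding product of Weyl operators in $\hat\sigma$.
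This is the quantum central limit theorem \cite{GVV}.
The same holds for the products of the marginals of the two states.

Kosaki's formula \cite{Kos} states that the relative entropy of two normal states $\rho_1$, $\rho_2$ is
\begin{equation}
D(\rho_1\|\rho_2)=\sup\left\{\ln q-\int_{1/q}^\infty\left[\rho_1\left(y_s^\dag y_s\right)+\frac{\rho_2\left(x_sx_s^\dag\right)}{s}\right]\frac{\mathrm{d}s}{s}\right\}\;.
\end{equation}
The supremum is over $q\in\mathbb{N}$ and over operator-valued step functions $x_s=1-y_s$ with finitely many values and equal to $1$ for large $s$.
The values can be restricted to any $\sigma$-strongly$^*$ dense subspace containing the identity.
For $I(O:G)_{\hat\sigma}$ we use the span of the Weyl operators.
Replacing them with the exponentials above turns each trial function into a trial function for $I(O^{(j)}:E^n)$, and its value converges.
Hence $\liminf_nI(O^{(j)}:E^n)\ge I(O:G)_{\hat\sigma}$, and \eqref{eq:jn} gives \eqref{eq:KG}.

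\paragraph{The lower bound.}
Write $\hat\rho_{OE}=\sum_ap_a|a\rangle\langle a|$ in a complete orthonormal basis, and purify it as $\sum_a\sqrt{p_a}\,|a\rangle|a\rangle_{E'}$.
Let $L\in\spn O$.
All the sums below run over the pairs with $p_a+p_b>0$.
If $\ell$ acts on $E'$ and has transpose $\ell^T$, then
\begin{equation}
\|L-\ell\|_t^2=\sum_{a,b}\left(v\left|\sqrt{p_b}\,L_{ab}-\sqrt{p_a}\,\ell^T_{ab}\right|^2+u\left|\sqrt{p_a}\,L_{ab}-\sqrt{p_b}\,\ell^T_{ab}\right|^2\right)\;.
\end{equation}
Minimizing term by term, we find
\begin{equation}\label{eq:KE}
\inf_{\ell\in\cA(E')}\|L-\ell\|_t^2=uv\sum_{a,b}\frac{(p_a-p_b)^2\,|L_{ab}|^2}{v\,p_a+u\,p_b}\;.
\end{equation}
On the other hand, on $\cA(OE)$ we have $D_L=\langle\chi_L,\cdot\rangle_t$, where
\begin{equation}
(\chi_L)_{ab}=\frac{(p_b-p_a)\,L_{ab}}{v\,p_b+u\,p_a}\;,\qquad\|\chi_L\|_t^2=\sum_{a,b}\frac{(p_a-p_b)^2\,|L_{ab}|^2}{v\,p_b+u\,p_a}\;.
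\end{equation}
Comparison with \eqref{eq:KE} shows that the vector $(\chi_{O_j})_j$ has Gram matrix $K(O|E')(-t)/(uv)$.
Its components span the orthogonal complement of $\cN(O|E)$ in $\cA(OE)$, and $\langle\chi_{O_j},O_k\rangle_t=\Sigma_{kj}$.
Therefore
\begin{equation}
T(O|E)(t)=uv\;\Sigma\,\left[K(O|E')(-t)\right]^{-1}\Sigma\;.
\end{equation}
Since $\int\ln(uv)\dd t=-2$, the upper bound applied to $E'$ gives
\begin{equation}
S(O|E)=-S(O|E')\ge-\gamma(O)-\int\ln\det K(O|E')\dd t=\gamma(O)+\int\ln\det T(O|E)\dd t\;.
\end{equation}

\section{Auxiliary lemmas}\label{app:aux}
\begin{lemma}\label{lem:K}
Let $q_+$ and $q_-$ be positive semidefinite Hermitian forms on a complex vector space, and let $\Lambda$ be a nonzero linear functional.
Then
\begin{equation}\label{eq:inf}
k(t)=\inf\left\{v\,q_+(\xi)+u\,q_-(\xi):\Lambda(\xi)=1\right\}
\end{equation}
belongs to $\cK$.
The functions obtained from definite forms in finite dimension are exactly those of $\cK_0$.
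\end{lemma}
\begin{proof}
In the definite finite-dimensional case, simultaneous diagonalization gives $1/k=\sum_j|\Lambda_j|^2/(\alpha_jv+\beta_ju)$ with $\alpha_j,\beta_j>0$.
Adding a vanishing multiple of a definite form covers the semidefinite case.
In general, $k$ is the pointwise limit of the decreasing net of the infima over finite-dimensional subspaces.
Operator monotonicity is preserved by such limits.
\end{proof}

\begin{lemma}\label{lem:approx}
Any pair $k\ge l$ in $\cK$ is a pointwise limit of pairs $k_n\ge l_n$ in $\cK_0$.
\end{lemma}
\begin{proof}
Add a small constant to both functions, so that they are nonzero, and replace $t$ with $(1-\eta)\,t$.
This preserves the order and moves the measures in \eqref{eq:low} into $[\eta/2,1-\eta/2]$.
Finitely supported measures then approximate both functions with an arbitrarily small relative error, uniformly in $t$.
Multiplying the approximation of $k$ by a factor slightly larger than $1$ restores the order.
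\end{proof}

\begin{lemma}\label{lem:M}
The mean $M_\theta(p,q;w)$ of \eqref{eq:M} is increasing in $p$, $q$ and $w$.
It belongs to $\cK_0$ if its arguments do, and to $\cK$ if its arguments are in $\cK$ and $w\ne0$.
\end{lemma}
\begin{proof}
We can assume $0<\theta<1$.
If $(1-\theta)\,a+\theta\,b=1$, then $(1-\theta)|a|^2+\theta|b|^2=1+\theta(1-\theta)|a-b|^2$.
Hence
\begin{equation}
M_\theta(p,q;w)=\min_{(1-\theta)a+\theta b=1}\left[(1-\theta)|a|^2p+\theta|b|^2q+\theta(1-\theta)|a-b|^2w\right]\;,
\end{equation}
which proves monotonicity.
If $p\in\cK_0$ is written as in \eqref{eq:inf}, then $|a|^2p$ is the same minimum with the constraint $\Lambda(\xi)=a$, and likewise for $q$ and $w$.
Substituting these minima exhibits $M_\theta$ in the form \eqref{eq:inf}, with definite forms in finite dimension.
The statement for $\cK$ follows from Lemma~\ref{lem:approx}.
\end{proof}

\end{document}
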